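\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{Hodge--Riemann relations of higher degrees and volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hodge--Riemann relation in each degree imposes new
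inequalities on the intersection numbers of nef classes, and that the volume
polynomials of algebras with the K\"ahler package do not form a closed set.
\end{abstract}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 {\it Mathematics Subject Classification}.
Primary 14C17; Secondary 14C30, 13E10, 52A39\\
{\it Key words}. Hodge--Riemann relations, K\"ahler package, volume polynomial}

{\bf Contents}

\medskip

\S\ref{s:main}. Main theorems

\S\ref{s:lem}. Lemmas on Hodge--Riemann relations

\S\ref{s:norm}. Proof of Theorem \ref{t:norm}

\S\ref{s:strict}. Proof of Theorem \ref{t:strict}

\S\ref{s:closed}. Proof of Theorem \ref{t:closed}

\section*{Introduction}

The Hodge--Riemann relations hold for the cohomology of projective manifolds,
and also for algebras attached to polytopes (\cite{M}) and to matroids
(\cite{AHK}). A basic question is what they say about the intersection numbers
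of nef classes, that is, about volume polynomials (cf.\ \cite{H}).
For the relations of degree at most one the answer is known. They say exactly
that the volume polynomial is Lorentzian (\cite{BH}; see \cite[Section 5]{Z}),
and this is a closed condition.

In higher degrees the difficulty is that the Lefschetz components of a
polynomial in the given classes need not be polynomials in them.
Zeng \cite{Z} overcame this in degree two. He estimated the Hodge norm of the
product of a class of degree one with two nef classes, and deduced inequalities
which some Lorentzian quartics violate. He left three problems open, in the
remarks at the ends of Sections 3 and 5 of \cite{Z}.
The first is to find such norm estimates in higher degrees.
The second is whether the degree one part of an algebra can be enlarged by his
construction when the relations are assumed only up to a degree $k$.
The third is whether, for $k>1$, the volume polynomials of nef classes are the
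same as the limits of volume polynomials of linearly independent ample classes.

Here we settle all three. We prove norm estimates in every degree, with
constants depending only on the degrees. By means of them we show that the
relation of each degree gives inequalities which do not follow from the
relations of lower degrees. The answer to the second problem is affirmative.
The answer to the third is negative for every $k\ge2$: there is a quartic in
seven variables which is a limit of volume polynomials of algebras with the
K\"ahler package, but which is the volume polynomial of no such algebra.
Thus no system of non-strict polynomial inequalities, finite or infinite,
characterizes these polynomials. The phenomenon resembles the non-closedness of
the set of quantum correlations (\cite{S}), although we use no result from that
theory.

The statements are in Section \ref{s:main}. Section \ref{s:lem} collects general
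lemmas. The norm estimates are proved in Section \ref{s:norm} and are applied in
Section \ref{s:strict}. Section \ref{s:closed}, on the second and the third
problems, is independent of Sections \ref{s:norm} and \ref{s:strict}.

\bigskip

\noindent{\sc Notation and Terminology.}
Everything is over $\bR$.
Let $N$ be a finite dimensional vector space. A {\it Poincar\'e module} of
degree $d$ over $N$ is a finite dimensional graded $\Sym N$-module
$M=\bigoplus_{i=0}^dM^i$ with a nondegenerate symmetric form $(\cdot,\cdot)$
which pairs $M^i$ with $M^{d-i}$ and for which the elements of $N$ are
self-adjoint. For $m\in\Sym^{\mu}N$, we put
$$M_m=M/\Ker m .$$
With the form $(x,my)$, it is a Poincar\'e module of degree $d-\mu$, possibly
zero.

A {\it Poincar\'e algebra} of degree $d$ is a finite dimensional commutative
graded algebra $A=\bigoplus_{i=0}^dA^i$ with an isomorphism
$\deg\colon A^d\to\bR$ such that $\deg(xy)$ is nondegenerate. It is a Poincar\'e
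module over $A^1$. The {\it algebra defined by} a nonzero linear form on
$\Sym^dN$ is the quotient of $\Sym N$ by the radical of the associated pairing.

Let $K\subset N$ be a convex cone. We say that $M$ {\it satisfies $\HR_k$ on $K$}
if, for all $i\le\min(k,d/2)$ and all $\ell_0,\dots,\ell_{d-2i}\in K$, the form
$(-1)^i(x,\ell_1\cdots\ell_{d-2i}x)$ is positive definite on the kernel of
$\ell_0\ell_1\cdots\ell_{d-2i}$ in $M^i$.
An {\it $\HR_k$-algebra} is a Poincar\'e algebra $A$ with a nonempty open convex
cone $K\subset A^1$ on which it satisfies $\HR_k$. If this holds for all $k$, we
call $A$ a {\it K\"ahler algebra}. This is an algebra with the K\"ahler package
in the sense of \cite{Z}. Elements of $K$ are called {\it ample}, and elements of
its closure are called {\it nef}.

A {\it positive combination} has all its coefficients strictly positive.
The {\it negative index} of a symmetric form is the number of its negative
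eigenvalues, and its {\it signature} is the number of positive ones minus the
number of negative ones.

\section{Main theorems}\label{s:main}

\begin{para}
The {\it volume polynomial} of classes $\ell_1,\dots,\ell_n\in A^1$ is
$$F(x_1,\dots,x_n)=\frac1{d!}\deg\,(x_1\ell_1+\dots+x_n\ell_n)^d .$$
Let $k\le d/2$. As in \cite{Z}, let $\cV^d_{k,n}$ be the set of volume
polynomials of $n$ nef classes in $\HR_k$-algebras of degree $d$. Let
$\mathring{\cV}^d_{k,n}$ be the subset given by linearly independent ample
classes. The algebras need not be generated by these classes.
We write $\overline{\cV}{}^d_{k,n}$ for the closure of $\cV^d_{k,n}$.
\end{para}

\begin{thm}\label{t:strict}
Let $k\ge2$ and $d\ge2k$. For all sufficiently large $n$, the set
$\cV^d_{k-1,n}$ is not contained in $\overline{\cV}{}^d_{k,n}$.
\end{thm}

The case $(k,d)=(2,4)$ is due to Zeng, who obtained it with $n=3$.

\begin{thm}\label{t:closed}
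Let $k\ge1$ and $d\ge2k$.

$(1)$ Every element of $\cV^d_{k,n}$ is realized in $\HR_k$-algebras with
$\dim A^1$ arbitrarily large. The closure of $\mathring{\cV}^d_{k,n}$ is
$\overline{\cV}{}^d_{k,n}$.

$(2)$ Assume that $k\ge2$, and that $n\ge8$ or $(d,n)=(4,7)$. Then
$\cV^d_{k,n}$ is not closed. More precisely, there is a limit of volume
polynomials of nef classes in K\"ahler algebras of degree $d$ which does not
belong to $\cV^d_{2,n}$.
\end{thm}

\begin{para}\label{hodge}
To state the norm estimates, we recall the Hodge inner product (cf.\ \cite{LL}).
Let $A$ be a K\"ahler algebra of degree $d$ and let $h$ be ample. A class
$p\in A^i$ is {\it primitive} if $m:=d-2i\ge0$ and $h^{m+1}p=0$. Define an
involution $*$ of $A$ by
$$*\Bigl(\frac{h^jp}{j!}\Bigr)=(-1)^i\frac{h^{m-j}p}{(m-j)!}
\qquad(0\le j\le m),$$
and put $\lan x,y\ran=\deg(x\cdot *y)$ for $x,y$ of the same degree. This is
positive definite, and the Lefschetz decomposition is orthogonal for it. We
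denote the norm by $\|\cdot\|$. If $\alpha$ is nef, then $A_\alpha$ is zero or a
K\"ahler algebra (see \ref{descent}), and we give it the norm defined by the
same $h$.
\end{para}

\begin{thm}\label{t:norm}
Let $A$ be a K\"ahler algebra of degree $d$. Let $\alpha_1,\dots,\alpha_n$ be nef
classes whose sum $h$ is ample, and let $r_i\colon A\to A_{\alpha_i}$ be the
projection. Then, for all $k\ge0$, $z_i\in A_{\alpha_i}^{k-1}$ and $y\in A^k$,
$$\Bigl\|\sum_i\alpha_iz_i\Bigr\|^2\le(2^k-1)\,d\sum_i\|z_i\|^2,\qquad
\sum_i\|r_iy\|^2\le2^kd\,\|y\|^2 .$$
\end{thm}

\begin{para}\label{psi}
This gives explicit inequalities. Let $k\ge2$, and let $F(x_1,\dots,x_n)$ be
homogeneous of degree $2k$ with nonnegative coefficients. For
$Q\in\bR[X_1,\dots,X_n]$ homogeneous of degree $2k$, put
$[Q]=Q(\partial/\partial x)F$. If $F$ is the volume polynomial of
$\ell_1,\dots,\ell_n$, then $[Q]=\deg Q(\ell_1,\dots,\ell_n)$.

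Put $H=X_1+\dots+X_n$. Let $M$ be a product of $k$ linear forms with
coefficients in $[0,1]$, and let $V$ be any linear form. Define
$$\psi(M,V)=k\,\frac{[MVH^{k-1}]^2}{[MH^k]}-(k-1)\,[MV^2H^{k-2}],$$
where the fraction is read as $0$ if $[MH^k]=0$. This is a continuous function
of $F$, because $|[MVH^{k-1}]|\le c\,[MH^k]$ for a constant $c$ depending only
on $V$.
\end{para}

\begin{cor}\label{c:ineq}
Let $k\ge2$. Let $P$ be homogeneous of degree $k$, and assume that
$HP=\sum_sM_sV_s$ in $\bR[X_1,\dots,X_n]$, with $M_s$ and $V_s$ as in
{\rm \ref{psi}}. Then every $F\in\overline{\cV}{}^{2k}_{k,n}$ satisfies
$\psi(M_s,V_s)\ge0$ and
$$(-1)^k[P^2]+\frac{(k\,2^{k+2})^k}{(k-1)!}
\Bigl(\sum_s\sqrt{\psi(M_s,V_s)}\Bigr)^2\ge0 .$$
\end{cor}

For $k=2$, this is \cite[Theorem 1.1]{Z} up to the constant.

\begin{rem}
We do not claim that the constants or the numbers of variables are optimal
(cf.\ Remark \ref{r:one}). We do not describe the sets
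$\overline{\cV}{}^d_{k,n}$ completely. Nor do we know whether the polynomial in
Theorem \ref{t:closed} (2) is a limit of volume polynomials of projective
varieties.
\end{rem}

\section{Lemmas on Hodge--Riemann relations}\label{s:lem}

\begin{para}\label{descent}
We use two known theorems. The first is the descent lemma
(\cite[Lemma 1.16]{CKS}, \cite[Theorem 2.1.5]{KK}, \cite[Theorem 3.2]{C}):
if $A$ is a K\"ahler algebra with cone $K$ and $\alpha\ne0$ is nef, then
$A_\alpha$ is a K\"ahler algebra with the image of $K$.

The second is the mixed Hodge--Riemann theorem (\cite{DN}, \cite{C}): the ring
of real $(i,i)$-classes of a complex projective manifold is a K\"ahler algebra
with the K\"ahler cone. We apply it only to products of projective spaces and of
their blow-ups at one point. Recall that the cohomology ring of such a blow-up
of $\bP^q$ is generated by the pullback $\xi$ of the hyperplane class and the
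exceptional class $\ep$. The relations are $\xi\ep=0$ and one relation of degree
$q$. The class $\xi$ is nef and $2\xi-\ep$ is ample.
\end{para}

\begin{para}\label{sign}
For a Poincar\'e module $M$ of degree $d$, put $b_i=\dim M^i$ and
$$\sigma_i(M)=\sum_{j=0}^i(-1)^j(b_j-b_{j-1}).$$
Then $M$ satisfies $\HR_k$ on $K$ if and only if, for all $i\le\min(k,d/2)$ and
$\ell_1,\dots,\ell_{d-2i}\in K$, the form $(x,\ell_1\cdots\ell_{d-2i}y)$ on $M^i$
is nondegenerate of signature $\sigma_i(M)$.
This is seen by induction on $i$. Indeed, by the nondegeneracy in degree $i-1$,
the space $M^i$ is the orthogonal direct sum of $\ell_0M^{i-1}\cong M^{i-1}$ and
the kernel of $\ell_0\ell_1\cdots\ell_{d-2i}$.

We note three consequences.

(a) If $M$ satisfies $\HR_k$ on the ray through $h$, it does so on an open
convex cone containing $h$.

(b) If $M$ satisfies $\HR_k$ on $K$ and $\ell\in K$, then so does $M_\ell$. In
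fact $M^i\to M^i_\ell$ is bijective for $i\le\min(k,(d-1)/2)$.

(c) An $\HR_1$-algebra $A$ of degree $4$ is a K\"ahler algebra if and only if
the form $\deg(xy)$ on $A^2$ has negative index $\dim A^1-1$.
\end{para}

\begin{lem}\label{l:tensor}
Let $A$ be an $\HR_k$-algebra of degree $d$ with cone $K$. Then $B=A[t]/(t^2)$,
with $\deg(ta)=\deg a$, is an $\HR_k$-algebra with cone $K+\bR_{>0}t$.
\end{lem}

\begin{proof}
Let $i\le k$ and $e:=d+1-2i\ge0$. Take $\ell_s\in K$ and $\tau_s>0$ for
$1\le s\le e$. Let $\Pi=\ell_1\cdots\ell_e$, and let $\Pi_s$ be this product with
$\ell_s$ omitted. The quadratic form on $B^i=A^i\oplus tA^{i-1}$ attached to the
classes $\ell_s+\tau_st$ is
$$x+ty\mapsto2\deg(\Pi xy)+\sum_s\tau_s\deg(\Pi_sx^2).$$
The subspace $tA^{i-1}$ is isotropic, and $\Pi$ is injective on $A^{i-1}$. Hence
the form is the orthogonal sum of a hyperbolic form and its restriction to the
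kernel of $\Pi$ in $A^i$. This kernel has dimension $\dim A^i-\dim A^{i-1}$,
which is $0$ if $e=0$. Each $(-1)^i\deg(\Pi_sx^2)$ is positive definite on it. So
the form is nondegenerate of signature
$(-1)^i(\dim A^i-\dim A^{i-1})=\sigma_i(B)$.
\end{proof}

\begin{para}
Let $M$ be a Poincar\'e module over $N$. Let $g_1,\dots,g_n\in N$, and let $h$ be
a positive combination of them. We say that $(g_1,\dots,g_n;h)$ is
{\it $k$-good} if, for every monomial $m$ in the $g_j$, including $m=1$, the
module $M_m$ satisfies $\HR_k$ on the ray through $h$.

Part (2) of the next lemma is the inductive argument of \cite{M} and \cite{AHK}:
the forms do not degenerate on the cone, so their signatures are determined on a
single ray.
\end{para}

\begin{lem}\label{l:good}
$(1)$ A $k$-good family can be enlarged, with the same $h$, to a $k$-good family
which spans $N$.

$(2)$ If a $k$-good family spans $N$, then $M$ satisfies $\HR_k$ on the open cone
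$K$ of its positive combinations.
\end{lem}

\begin{proof}
(1) Only finitely many $M_m$ are nonzero. By \ref{sign} (a), they all satisfy
$\HR_k$ on one open convex cone containing $h$. Take a basis $(u_s)$ of $N$ such
that all $h\pm u_s$ lie in this cone, and add these elements to the family. The
new family is $k$-good by \ref{sign} (b).

(2) By induction on the degree $d$, each $M_{g_j}$ satisfies $\HR_k$ on $K$. Let
$i\le k$ and $e:=d-2i\ge1$. Suppose that $x\in M^i$ is killed by
$\ell_1\cdots\ell_e$ with $\ell_s\in K$. Then
$(-1)^i(x,g_j\ell_2\cdots\ell_ex)\ge0$ for each $j$, with equality only if
$g_jx=0$. Since $\ell_1$ is a positive combination of the $g_j$, all these are
equalities. So $hx=0$, and $x=0$. Thus the forms in \ref{sign} are nondegenerate
on the connected set $K^e$. Their signatures are those at $(h,\dots,h)$, as
required. For $e=0$ there is nothing to prove.
\end{proof}

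\section{Proof of Theorem \ref{t:norm}}\label{s:norm}

\begin{para}
Let $L$ be the multiplication by $h$, on $A$ or on any of its quotients below,
and let $\Lambda=*L*$ be its adjoint. In the notation of \ref{hodge},
\begin{equation}\label{e:lambda}
\Lambda(h^jp)=j(m-j+1)h^{j-1}p .
\end{equation}
So $L$ and $\Lambda$ generate an action of $\mathfrak{sl}_2$, and
$[\Lambda,L]=d-2k$ on $A^k$.

Put $B=\bigoplus_iA_{\alpha_i}$ and $r=(r_i)_i\colon A\to B$. Define
$g\colon B\to A$ by $g((z_i)_i)=\sum_i\alpha_iz_i$, and let $s=g^*$ be its
adjoint for the Hodge inner products. The maps $r$ and $g$ commute with $L$, and
$gr=L$.
\end{para}

\begin{lem}\label{l:s}
We have $s=-[\Lambda,r]$, $[L,s]=-r$ and $[\Lambda,s]=0$.
\end{lem}

\begin{proof}
The maps $g$ and $r$ are transposes of each other for the Poincar\'e pairings, so
$s=*r*$. The element $w=e^Le^{-\Lambda}e^L$ sends $h^jp/j!$ to
$(-1)^jh^{m-j}p/(m-j)!$. Hence $*=(-1)^kw$ in degree $k$, on both $A$ and $B$.
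Since $*^2=1$, we get $s=wrw^{-1}$.

Now $r$ preserves the grading and commutes with $L$, and $B$ has degree $d-1$.
So $r$ is a highest weight vector of weight $1$ in $\operatorname{Hom}(A,B)$. It
generates a two-dimensional representation, in which $wrw^{-1}=-[\Lambda,r]$,
$[L,[\Lambda,r]]=r$ and $[\Lambda,[\Lambda,r]]=0$.
\end{proof}

\begin{para}\label{phi}
Put $\Phi=gs=s^*s$. By Lemma \ref{l:s}, $[L,\Phi]=-L$. So the operator which is
$\Phi-k$ on $A^k$ commutes with $L$. Being self-adjoint, it also commutes with
$\Lambda$. Hence $A$ has a basis of vectors $h^jp$, where $p$ is a primitive
eigenvector of $\Phi$. If $\Phi p=\nu p$, then $\Phi(h^jp)=(\nu+j)h^jp$.

The adjoint of $[L,s]=-r$ is $[\Lambda,g]=r^*$. Applying $[\Lambda,\cdot\,]$ to
$gr=L$, we obtain
\begin{equation}\label{e:rr}
r^*r=\Phi+d-2k\quad\text{on }A^k .
\end{equation}
Thus both inequalities of Theorem \ref{t:norm} follow if the eigenvalues of
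$\Phi$ on $A^k$ are at most $(2^k-1)d$. Since $(2^i-1)d+(k-i)\le(2^k-1)d$ for
$i\le k$, it suffices to prove the following.

\smallskip

\noindent$(*)$ If $y\in A^k$ is primitive, $\|y\|=1$ and $\Phi y=\nu y$, then
$\nu\le(2^k-1)d$.
\end{para}

\begin{para}
We prove $(*)$ for all K\"ahler algebras by induction on $k$. If $k=0$, then
$sy=0$. Let $k\ge1$ and $m=d-2k$. Put $(u_i)_i=sy$. Then
$$\sum_i\|u_i\|^2=\nu,\qquad\sum_i\alpha_iu_i=\nu y .$$
Since $s$ commutes with $\Lambda$, each $u_i\in A^{k-1}_{\alpha_i}$ is primitive,
that is, $h^{m+2}u_i=0$. Therefore its image $u_{ij}$ in $A_{\alpha_i\alpha_j}$
has at most two Lefschetz components:
$$u_{ij}=a_{ij}+b_{ij},$$
where $a_{ij}$ is primitive and $b_{ij}$ is $h$ times a primitive class. For two
classes of this shape in $A^{k-1}_{\alpha_i\alpha_j}$, the definition of $*$
gives
$$\frac{(-1)^{k-1}}{m!}\deg\bigl(h^m(a+b)(a'+b')\bigr)
=\lan a,a'\ran-(m+1)\lan b,b'\ran .$$
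We apply this to the two identities
$$\nu^2\deg(h^my^2)=\sum_{i,j}\deg(h^mu_{ij}u_{ji}),\qquad
\deg(h^{m+1}u_i^2)=\sum_j\deg(h^mu_{ij}^2),$$
in which each degree is taken in the algebra containing the class. Put
$S_a=\sum_{i,j}\|a_{ij}\|^2$ and $S_b=\sum_{i,j}\|b_{ij}\|^2$. The first identity
and the Cauchy--Schwarz inequality give $\nu^2\le S_a+(m+1)S_b$. The second gives
$(m+1)\nu=S_a-(m+1)S_b$. Hence
$$\nu^2\le(m+1)\nu+2(m+1)S_b .$$

By \eqref{e:lambda}, $\|\Lambda u_{ij}\|^2=(m+2)\|b_{ij}\|^2$. By Lemma
\ref{l:s}, the map $s$ of the algebra $A_{\alpha_i}$ sends $u_i$ to
$(-\Lambda u_{ij})_j$. So the induction hypothesis gives
$$(m+2)S_b\le(2^{k-1}-1)(d-1)\,\nu .$$
As $m+1\le d$, we conclude that $\nu\le d+2(2^{k-1}-1)d=(2^k-1)d$. This proves
Theorem \ref{t:norm}.
\end{para}

\begin{para}
We prove Corollary \ref{c:ineq}. By the continuity noted in \ref{psi}, we may
assume that $F$ is the volume polynomial of ample classes in a K\"ahler algebra
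$A$ of degree $2k$. Denote the images of $H,P,M_s,V_s$ in $A$ by $h,p,m_s,v_s$.

Let $p=\sum_jp_j$ be the Lefschetz decomposition, where $p_j$ is $h^j$ times a
primitive class. Then $(-1)^k\deg p^2=\sum_j(-1)^j\|p_j\|^2$ and
$\|hp\|^2=\sum_jj(j+1)\|p_j\|^2$. So
$$(-1)^k\deg p^2+\|hp\|^2\ge0 .$$
Each factor $\alpha$ of $m_s$ is nef, and so is $h-\alpha$. Applying Theorem
\ref{t:norm} $k$ times, to the decompositions $h=\alpha+(h-\alpha)$, we get
$$\|m_sv_s\|^2\le(k\,2^{k+2})^k\|v_s\|^2,$$
where the last norm is taken in the algebra $A_{m_s}$ of degree $k$. Decomposing
$v_s$ there into a multiple of $h$ and a primitive class, we find
$\|v_s\|^2=\psi(M_s,V_s)/(k-1)!$. The triangle inequality for $hp=\sum_sm_sv_s$
completes the proof.
\end{para}

\begin{rem}\label{r:one}
On $A^1$, the largest eigenvalue of $\Phi$ is exactly $1$. Indeed, $\Phi h=h$. For
real numbers $z_i$ and $y=\sum_iz_i\alpha_i$, we have
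\begin{align*}
0&\le\sum_{i_1,\dots,i_d}\deg(\alpha_{i_1}\cdots\alpha_{i_d})
(z_{i_1}+\dots+z_{i_d})^2\\
&=d\sum_iz_i^2\deg(\alpha_ih^{d-1})+d(d-1)\deg(y^2h^{d-2}).
\end{align*}
If $y$ is primitive, this says $\|y\|^2\le\sum_i\|z_i\|^2$, so $\nu\le1$ in
$(*)$. By \eqref{e:rr}, the constant $25$ in \cite[Theorem 1.1]{Z} can therefore
be replaced by $3$.
\end{rem}

\section{Proof of Theorem \ref{t:strict}}\label{s:strict}

We construct algebras in which a class of the wrong sign is primitive for a
reason that the intersection numbers detect.

\begin{prop}\label{p:bad}
For every $k\ge1$, there are a Poincar\'e algebra $D$ of degree $2k$ generated by
$D^1$, a $(k-1)$-good family $(g_1,\dots,g_n;h)$ spanning $D^1$, finitely many
pairs $(a_i,v_i)$ with $a_i\in\{g_1,\dots,g_n\}$ and $v_i\in D^1$, and an element
$P\in\Sym^kD^1$ with the following properties.

$(1)$ $a_iv_i=0$ in $D$.

$(2)$ $hP$ lies in the ideal of $\Sym D^1$ generated by the $a_iv_i$.

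$(3)$ $(-1)^k\deg P^2<0$.
\end{prop}

\begin{para}
Let $k=1$. Let $D$ be defined by the inner product of the Euclidean plane. Take
unit vectors $g_1,g_2$ at the angle $\pi/3$, and put $h=g_1+g_2$. This family is
$0$-good. Put $a_i=g_i$, and take nonzero vectors $v_i\perp g_i$ and $P\perp h$.
The elements $g_1v_1$ and $g_2v_2$ are not proportional, so they span the kernel
of $\Sym^2D^1\to D^2$. This kernel contains $hP$. Thus (1)--(3) hold.
\end{para}

\begin{para}
Assume that the data for $k$ are given, and put $d=2k$. We construct the data for
$k+1$.

Let $W$ be the product of $n+1$ copies of $\bP^{d+2}$ and, for each pair
$(a_i,v_i)$, one copy of the blow-up of $\bP^{d+2}$ at a point. Let $B$ be its
cohomology ring, graded by half the degree, and put $N=B^1$. A basis of $N$ is
formed by the hyperplane classes $\eta_0,\dots,\eta_n$ and the classes
$\xi_i,\ep_i$ of \ref{descent}. The class
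$c=\sum_j\eta_j+\sum_i(2\xi_i-\ep_i)$ is ample.

Define a surjection $\varphi\colon N\to D^1$ by
$$\varphi(\xi_i)=a_i,\quad\varphi(\ep_i)=v_i,\quad
\varphi(\eta_j)=g_j\ \ (j\ge1),\quad\varphi(c)=0 .$$
The relations of $B$ other than $\xi_i\ep_i=0$ have degree greater than $d$. So
$\varphi$ extends to a ring homomorphism $B\to D$.

Choose a basis $(c_s)$ of $\Ker(N\to D^1)$ consisting of ample classes. This is
possible because this kernel contains $c$. Consider the family $\mathcal G$ of
nef classes
$$\xi_i,\qquad\eta_j+c\ \ (j\ge1),\qquad c_s .$$
It has a positive combination $h'$ with $\varphi(h')=h$, and $h'$ is ample.

Let $x$ be a new variable and $t$ a large real number. Put
$\Theta=c^{\dim W-d-2}$. Let $D'$ be the algebra defined by the following linear
form on $\Sym^{d+2}(N\oplus\bR x)$, where $f\in\Sym N$:
\begin{align*}
\deg'(f)&=\int_W\Theta f,\\
\deg'(x^{2j}f)&=(-1)^jt^{j^2}\deg\bigl(h^{2j-2}\varphi(f)\bigr)\quad(j\ge1),\\
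\deg'(x^{2j+1}f)&=0\quad(j\ge0).
\end{align*}
It is a quotient of $B[x]$.
\end{para}

\begin{lem}\label{l:step}
If $t$ is sufficiently large, then $(\mathcal G;h')$ is $k$-good for $D'$, and
$(D')^1=N\oplus\bR x$.
\end{lem}

\begin{proof}
Let $m$ be a monomial of degree $\mu$ in $\mathcal G$. Then $\varphi(m)$ is zero
or a monomial in the $g_j$. Let $i\le k$ and $e:=d+2-\mu-2i\ge0$. The map
$(u_j)_j\mapsto\sum_jx^ju_j$ induces a surjection
\begin{equation}\label{e:sum}
B_m^i\oplus\bigoplus_{j=1}^iD_{\varphi(m)}^{i-j}\longrightarrow(D'_m)^i .
\end{equation}
Pull back the form $\deg'(m\,h'^{\,e}uu')$ by this map, and rescale the $j$-th
summand by $t^{-j^2/2}$. The block in the position $(j,j')$ becomes
$t^{-(j-j')^2/4}$ times a form independent of $t$. So, as $t\to\infty$, the form
tends to the direct sum of its diagonal blocks.

The block for $j=0$ is $\int_W\Theta\,m\,h'^{\,e}uu'$. By \ref{descent}, it is
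nondegenerate of signature $\sigma_i(B_m)$. The block for $j\ge1$ is
$$(-1)^j\deg\bigl(\varphi(m)\,h^{d-\mu-2(i-j)}uu'\bigr).$$
Since $i-j\le k-1$, it is nondegenerate of signature
$(-1)^j\sigma_{i-j}(D_{\varphi(m)})$.

There are only finitely many pairs $(m,i)$. Hence, for large $t$, all the
pulled-back forms are nondegenerate, and all the maps \eqref{e:sum} are
bijective. By this bijectivity in the degrees $\le i$, the sum of the above
signatures is $\sigma_i(D'_m)$. The first assertion now follows from \ref{sign}.
The second is the case $m=1$, $i=1$.
\end{proof}

\begin{para}
We finish the proof of Proposition \ref{p:bad}. By Lemma \ref{l:good} (1), enlarge
$\mathcal G$ to a $k$-good family spanning $(D')^1$. As the new pairs, take the
$(\xi_i,\ep_i)$ and the $(c_s,x)$. They satisfy (1).

Lift $P$ to $\tilde P\in\Sym^kN$, and put $P'=x\tilde P$. Since $\Sym D^1$ is the
quotient of $\Sym N$ by the $c_s$, the element $h'\tilde P$ lies in the ideal
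generated by the $\xi_i\ep_i$ and the $c_s$. So $h'P'$ lies in the ideal
generated by the $\xi_i\ep_i$ and the $c_sx$, which is (2). Finally,
$\deg'P'^{\,2}=-t\deg P^2$, which gives (3).
\end{para}

\begin{para}
We prove Theorem \ref{t:strict}. Take the data of Proposition \ref{p:bad}, and
rescale the $g_j$ so that $h=\sum_jg_j$. Let $F$ be the volume polynomial of
$g_1,\dots,g_n$. By Lemma \ref{l:good} (2), $F\in\cV^{2k}_{k-1,n}$.

Lift $P$ along the surjection $\bR[X_1,\dots,X_n]\to\Sym D^1$, whose kernel is
generated by linear forms. By (1) and (2), we can write $HP=\sum_sM_sV_s$, where
$M_s$ is a monomial of degree $k$, $V_s$ is a linear form, and $M_sV_s$ maps to
zero in $D$. Then $\psi(M_s,V_s)=0$ for all $s$, whereas $(-1)^k[P^2]<0$. By
Corollary \ref{c:ineq}, $F\notin\overline{\cV}{}^{2k}_{k,n}$.

Let $d>2k$. Apply Lemma \ref{l:tensor} $d-2k$ times, and use the sum of the new
classes as an $(n+1)$-st nef class. We obtain
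$Fx_{n+1}^{d-2k}\in\cV^d_{k-1,n+1}$. On the other hand, by \ref{sign} (b) and by
approximating nef classes by ample ones, $\partial/\partial x_{n+1}$ maps
$\overline{\cV}{}^{e}_{k,n+1}$ into $\overline{\cV}{}^{e-1}_{k,n+1}$ for $e>2k$.
Hence $Fx_{n+1}^{d-2k}\notin\overline{\cV}{}^d_{k,n+1}$. Further variables can be
added by using the nef class $0$.
\end{para}

\section{Proof of Theorem \ref{t:closed}}\label{s:closed}

\begin{para}
We prove (1) by the construction proposed in \cite{Z}. Let $A$ be an
$\HR_k$-algebra of degree $d$ and let $h$ be ample. By Lemma \ref{l:tensor} and
\ref{sign} (b), $A'=(A[t]/(t^2))_{h+t}$ is an $\HR_k$-algebra of degree $d$ with
$\dim(A')^1=\dim A^1+1$. Nef classes of $A$ are nef in $A'$, and they have the
same volume polynomial there. This can be repeated. Once $\dim A^1\ge n$, any $n$
nef classes are limits of linearly independent ample classes.

The rest of this section proves (2). We define a quartic $F$ in \ref{quartic},
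approximate it in \ref{approx}, and show in \ref{reduce}--\ref{lower} that it is
not realized.
\end{para}

\begin{para}\label{data}
Let $W$ be the product of three copies of the blow-up of $\bP^4$ at a point. Let
$B$ be its cohomology ring, graded by half the degree, and let $N=B^1$, with the
basis $\xi_i,\ep_i$ $(i=1,2,3)$. Put $c=\sum_i(2\xi_i-\ep_i)$. Let
$I\subset\Sym^2N$ be the span of the $\xi_i\ep_i$. By \ref{descent} and
\ref{sign}, the form $\int_Wc^8qq'$ on $\Sym^2N$ has radical $I$ and negative
index $5$.

Let $E$ be the space of real symmetric $2\times2$ matrices. We write $e$ for the
identity matrix when it is regarded as a vector of $E$. Let $P_1,P_2,P_3$ be the
orthogonal projections onto three lines in $\bR^2$ at mutual angles $\pi/3$. They
form a basis of $E$, and $P_1+P_2+P_3=3/2$. Define $\varphi\colon N\to E$ by
$$\varphi(\xi_i)=P_i,\qquad\varphi(\ep_i)=2(1-P_i).$$
Then $\varphi(c)=0$. Choose a basis $c_1,c_2,c_3$ of $\Ker\varphi$ consisting of
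ample classes with sum $c$. Denote the basis $\xi_1,\xi_2,\xi_3,c_1,c_2,c_3$ of
$N$ by $g_1,\dots,g_6$. Put $h=c+\frac23\sum_i\xi_i$, so that $\varphi(h)=1$.

Let $y_1,y_2\in N$ be lifts of
$\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. We claim that, in
$\Sym^2N$,
\begin{equation}\label{e:plane}
y_1^2\equiv y_2^2\equiv h^2,\quad y_1y_2\equiv0
\qquad\bmod\ I+\sum_jc_jN .
\end{equation}
Indeed, let $E_0\subset E$ be the plane of traceless matrices with the inner
product $\frac12\tr(ab)$. The $s_i=2P_i-1$ are pairwise non-proportional unit
vectors of $E_0$, so their squares form a basis of $\Sym^2E_0$. The image of
$2\xi_i\ep_i$ in $\Sym^2E$ is $e\cdot e-s_i\cdot s_i$. Hence, modulo these
images, $a\cdot b\equiv\frac12\tr(ab)\,e\cdot e$ for all $a,b\in E_0$. This
proves the claim.
\end{para}

\begin{para}\label{T}
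For a Euclidean space $V$, let $G_V$ be the symmetric $4$-linear form
$$G_V(u_1,\dots,u_4)=\int_{|z|=1}\lan u_1,z\ran\cdots\lan u_4,z\ran\,dz .$$
We regard a symmetric $4$-linear form on $V$ also as a bilinear form on
$\Sym^2V$. Then $G_V$ is positive definite. Fix Euclidean structures on $N$, $E$
and $E/\bR e$.

Put $U=N\oplus E$. Define a symmetric $4$-linear form $T$ on $U$ as follows,
where $y,y',\ldots\in N$ and $x,x',\ldots\in E$:
\begin{align*}
T(y,y',y'',y''')&=\int_Wc^8yy'y''y''',\\
T(y,y',x,x')&=-\tr\bigl(\varphi(y)\,x\,\varphi(y')\,x'\bigr),\\
T(x,x',x'',x''')&=\kappa\,G_E(x,x',x'',x'''),
\end{align*}
and $T=0$ if an odd number of the arguments lie in $E$. The second expression is
symmetric in $y,y'$ and in $x,x'$, as one sees by transposition.

Fix a complement $I'$ of $I$ in $\Sym^2N$. We fix $\kappa>0$ so large that $T$ is
nondegenerate of negative index $5$ on $I'\oplus eE\subset\Sym^2U$. Since
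$P_i(1-P_i)=0$,
\begin{equation}\label{e:rad}
T(\xi_i,\ep_i,u,u')=0\qquad(u\in N\oplus\bR e,\ u'\in U).
\end{equation}
This fails for general $u,u'\in E$, and the example rests on this failure.
\end{para}

\begin{lem}\label{l:lor}
There is an open convex cone $K_0\subset N\oplus\bR e$, containing $h$ and having
$g_1,\dots,g_6$ in its closure, with the following property. For all
$\ell_1,\dots,\ell_4\in K_0$, we have $T(\ell_1,\dots,\ell_4)>0$, and the form
$T(\ell_1,\ell_2,\cdot,\cdot)$ on $U$ is nondegenerate with exactly one positive
eigenvalue.
\end{lem}

\begin{proof}
Put $N'=N\oplus\bR e$. Take the $\Sym N'$-submodule of $\Sym U$ generated by $1$
and $U$, and let $M$ be its quotient by the radical of the pairing given by $T$.
This is a Poincar\'e module of degree $4$ over $N'$. By Lemma \ref{l:good}, it
suffices to show that $M^1=U$ and that $(g_1,\dots,g_6;h)$ is $1$-good.

The form $T$ is positive on all monomials of degree $4$ in the $g_j$. This gives
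the conditions in degree $0$.

Let $m$ be a monomial of degree $\mu\le2$, and let $\beta$ be the form
$T(mh^{2-\mu},\cdot,\cdot)$ on $U$. The summands $N$ and $E$ are orthogonal. On
$N$, the form $\beta$ has exactly one positive eigenvalue, and its radical is
$\{y\mid my=0\text{ in }B\}$, by \ref{descent}. On $E$, it is negative
semidefinite, since the matrices $\varphi(g_j)$ are positive semidefinite.

It remains to see that $m$ kills the radical of $\beta$ in $M$. For $\mu=2$ this
is clear. For $\mu=0$ the radical is zero, which also shows $M^1=U$. For $m=c_j$
the radical is $E$, and $T(c_j,x,\cdot,\cdot)=0$ for $x\in E$. For $m=\xi_i$ the
radical is $\bR\ep_i\oplus\{x\in E\mid P_ix=0\}$. We have $\xi_i\ep_i=0$ in $M$
by \eqref{e:rad}, and $T(\xi_i,x,\cdot,\cdot)=0$ if $P_ix=0$.
\end{proof}

\begin{para}\label{quartic}
Fix $\tau>0$ such that $g_7:=h+\tau e\in K_0$. Put
$$F(x_1,\dots,x_7)=\frac1{24}\,T(u,u,u,u),\qquad u=x_1g_1+\dots+x_7g_7 .$$
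Put $F_4=F$, and $F_d=Fx_8^{d-4}$ for $d>4$. We show that $F_d$ is the required
polynomial. Variables which do not occur in it can be added freely.
\end{para}

\begin{para}\label{approx}
We prove that $F_d$ is a limit of volume polynomials of K\"ahler algebras. By
Lemma \ref{l:tensor}, we may assume $d=4$. For $\delta,\lambda>0$, put
$$T_{\delta}=T+\delta\,G_N+\lambda\,G_{E/\bR e},$$
where the last two forms are pulled back by the projections from $U$. We first
show that, for every small $\delta$, we can choose $\lambda=\lambda(\delta)$ such
that $T_\delta$ has negative index $8=\dim U-1$ on $\Sym^2U$.

The space $\Sym^2U$ is the orthogonal sum of $N\otimes E$ and
$\Sym^2N\oplus\Sym^2E$. On $N\otimes E$, the form is the pullback of $-\tr(XX')$
by the surjection $y\otimes x\mapsto\varphi(y)x$ onto the space of all $2\times2$
matrices. So its negative index is $3$.

By \eqref{e:rad} and the choice of $\kappa$, the restriction of $T$ to
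$\Sym^2N\oplus eE$ has radical $I$ and negative index $5$. Since $G_N$ is
positive definite on $I$, the restriction of $T+\delta G_N$ to this space is
nondegenerate of negative index $5$ for small $\delta$. On
$\Sym^2N\oplus\Sym^2E$, the form $G_{E/\bR e}$ is positive semidefinite with
radical $\Sym^2N\oplus eE$. Hence, for $\lambda$ large, $T_\delta$ is positive
definite on the orthogonal complement of $\Sym^2N\oplus eE$ in
$\Sym^2N\oplus\Sym^2E$. The total negative index is then $3+5=8$.

Now fix $\rho>0$. The closed cone spanned by the linearly independent vectors
$g_j+\rho h$ $(1\le j\le7)$ lies in $K_0\cup\{0\}$. For $\ell\in N\oplus\bR e$, the
form $T_\delta(\ell,\cdot,\cdot,\cdot)$ does not involve $\lambda$, and it tends
to $T(\ell,\cdot,\cdot,\cdot)$ as $\delta\to0$. By compactness, if $\delta$ is
small, the conclusion of Lemma \ref{l:lor} holds for $T_\delta$ on this closed
cone minus the origin, and hence on an open convex cone in $U$ containing that
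set. By \ref{sign} (c), the algebra defined by $T_\delta$ is a K\"ahler algebra
in which the $g_j+\rho h$ are ample. Their volume polynomial tends to $F$ when we
let $\delta\to0$ and then $\rho\to0$.
\end{para}

\begin{para}\label{index}
In an $\HR_1$-algebra of degree $d$, a product of $d$ nef classes has nonnegative
degree, and a product of $d-2$ nef classes defines a form $\beta$ on $A^1$ with
at most one positive eigenvalue. We use the following property of such a form.

\smallskip

\noindent$(**)$ If $\beta(b,b)>0$ and $\beta(u,b)=0$, then $\beta(u,u)\le0$, with
equality only if $u$ is in the radical of $\beta$.
\end{para}

\begin{lem}\label{l:force}
Let $A$ be an $\HR_2$-algebra of degree $d\ge4$. Let $V\subset A^1$ be spanned by
finitely many nef classes with sum $b$. Let $a,v\in V$, with $a$ nef and
$\deg(ab^{d-1})>0$. If $\deg(avy_1\cdots y_{d-2})=0$ for all $y_i\in V$, then
$av=0$.
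\end{lem}

\begin{proof}
Let $\omega$ be ample. We show, by induction on $j\le d-2$, that
$\deg(av\omega^jy_1\cdots y_{d-2-j})=0$ for all $y_i\in V$. Assume this for some
$j\le d-3$. Let $y_1,\dots,y_{d-3-j}$ be positive combinations of the given nef
classes, and let $\beta$ be the form defined by $a\omega^jy_1\cdots y_{d-3-j}$.
Then $\beta(v,v)=\beta(v,b)=0$. Further, $\beta(b,b)>0$, because $\omega-\rho b$
and the $y_i-\rho b$ are nef for small $\rho>0$. By $(**)$,
$av\omega^jy_1\cdots y_{d-3-j}=0$. Since positive combinations span $V$, this
gives the assertion for $j+1$.

In particular, $av\omega^{d-3}=0$ and $\deg((av)^2\omega^{d-4})=0$. So $av=0$ by
$\HR_2$.
\end{proof}

\begin{para}\label{reduce}
Suppose that $F_d$ is the volume polynomial of nef classes in an $\HR_2$-algebra
$A$. The first seven classes define a linear map $N\oplus\bR e\to A^1$. We denote
the images of vectors by the same letters, and the eighth class, if $d>4$, by
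$t$. By \eqref{e:rad}, $\varphi(c_j)=0$ and Lemma \ref{l:force},
\begin{equation}\label{e:rel}
\xi_i\ep_i=0,\qquad c_je=0\qquad\text{in }A .
\end{equation}

Let $\omega$ be ample. If $d>4$, then $\omega-\rho t$ is ample for small
$\rho>0$. Hence $\deg(m\,\omega^{d-4})>0$ for every monomial $m$ of degree $4$ in
$g_1,\dots,g_6$, and then also for every monomial of degree $4$ in
$g_1,\dots,g_6,\omega$. The same argument gives $\deg(c^2h^2\Pi)>0$ for every
product $\Pi$ of $d-4$ ample classes. Since $ce=0$, $(**)$ gives
$\deg(e^2h^2\Pi)\le0$, and by continuity this holds for products of nef classes.
As $T(e,e,h,h)=-2$, expanding $\omega=\rho t+(\omega-\rho t)$ yields
$\deg(e^2h^2\omega^{d-4})<0$.

Replace $A$ by $A_{\omega^{d-4}}$. We may thus assume that $A$ is a K\"ahler
algebra of degree $4$ satisfying \eqref{e:rel}, that $h^2e\ne0$, and that all
monomials of degree $4$ in $g_1,\dots,g_6,\omega$ have positive degree.

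The following is a consequence of $(**)$. Let $b$ be a positive combination of
some of the $g_j$ $(j\le6)$, and let $\ell$ be one of $g_1,\dots,g_6,h,\omega$.
Then, for $u\in A^1$,
\begin{equation}\label{e:dom}
b\,\ell u=0\ \Longrightarrow\ g_j\ell u=0
\text{ for each $g_j$ occurring in $b$}.
\end{equation}
Indeed, $u$ is orthogonal to $b$ for the form defined by $g_j\ell$. So
$\deg(g_j\ell u^2)\le0$, and a positive combination of these numbers is zero.

Let $Z\subset A^2$ be the span of the products $yu$ with $y\in N$ and $u\in A^1$.
Let $\nu$ be the negative index of the form $\deg(zz')$ on $Z$. Let $K_1$ and
$K_2$ be the kernels of $h$ and $h^2$ in $A^1$, respectively. We estimate $\nu$
from both sides.
\end{para}

\begin{para}\label{upper}
By \eqref{e:dom} applied twice, $yy'K_2=0$ for all $y,y'\in N$. So $hK_2$ lies in
the radical of $Z$, and its dimension is $\dim K_2-\dim K_1$.

Again by \eqref{e:dom}, $y\omega K_1=0$ for $y\in N$. So $\omega K_1$ is
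orthogonal to $Z$. For the nondegenerate form defined by $\omega^2$, the space
$K_1$ is orthogonal to $h$. By $(**)$, $\omega K_1$ is negative definite of
dimension $\dim K_1$.

Let $Z_-\subset Z$ be a negative definite subspace of dimension $\nu$. The sum
$Z_-+hK_2+\omega K_1$ is direct and negative semidefinite. By \ref{sign} (c),
\begin{equation}\label{e:upper}
\nu\le\dim A^1-1-\dim K_2 .
\end{equation}
\end{para}

\begin{para}\label{lower}
Let $\bar Z$ be the quotient of $Z$ by its radical, and put
$$J=\{u\in A^1\mid cyu=0\text{ for all }y\in N\}.$$
Then $K_2\subset J$. This inclusion is strict, because $e\in J$ and $h^2e\ne0$.

The image of $cA^1$ in $\bar Z$ has dimension $\dim A^1-\dim J$, and the form on
it has at most one positive eigenvalue. So it contains a negative semidefinite
subspace of dimension $\dim A^1-\dim J-1$.

By \eqref{e:dom}, $c_jyJ=0$ for all $j$ and all $y\in N$. Hence \eqref{e:plane}
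and \eqref{e:rel} give
$$\deg(y_1u_1+y_2u_2)^2=\deg(h^2u_1^2)+\deg(h^2u_2^2)\qquad(u_1,u_2\in J).$$
For the form defined by $h^2$, the space $J$ is orthogonal to $c$. By $(**)$,
this form is negative definite on $J/K_2$. Therefore $y_1J+y_2J$ contains a
negative definite subspace of dimension $2\dim(J/K_2)$. It is orthogonal to
$cA^1$ by the definition of $J$.

Since $\bar Z$ is nondegenerate of negative index $\nu$, we obtain
\begin{align*}
\nu&\ge(\dim A^1-\dim J-1)+2\dim(J/K_2)\\
&=(\dim A^1-1-\dim K_2)+\dim(J/K_2).
\end{align*}
As $J\ne K_2$, this contradicts \eqref{e:upper}. Thus $F_d$ is not the volume
polynomial of nef classes in any $\HR_2$-algebra, and Theorem \ref{t:closed} is
proved.
\end{para}

\end{document}
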